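\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}_n(q)}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cS}{\mathcal{S}}

\title{Full-Rank MRD Codes, Twisted Fields, and Their Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gruica, Ravagnani, Sheekey and Zullo gave a lower bound for the number of
full-rank $n\times n$ MRD codes over $\F_q$. They stated that it is attained for
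$n=3$ and, when $q$ is large, for every prime $n$. We derive the bound, for all
$n$ and $q$, from the factorization of one determinant. We then prove that it is
attained for $n=2$ and $n=3$ without quoting any classification of semifields.
The remaining part of their statement is false. It rests on a classification by
Menichetti that Nagy and Zhou recently disproved. By extending the Nagy--Zhou
construction, we show that the bound is strict whenever $n\ge4$ and $q\ge4$, and
that for large $q$ it is too small by a factor of order at least $q^n$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about counting the $n$-dimensional spaces of $n\times n$ matrices
over $\F_q$ whose non-zero elements are all invertible. In coding theory these
spaces are the full-rank \emph{maximum rank distance} (MRD) codes. In finite
geometry they are the spread sets of semifields.

The count is known for $n=2$ by work of Antrobus and
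Gluesing-Luerssen~\cite{AGL}, and for $n=3$ by work of
Gluesing-Luerssen~\cite{GL} that builds on Menichetti's study of
three-dimensional semifields~\cite{Men77}. Gruica and Ravagnani~\cite{GR} showed
that for $n\ge3$ the proportion of MRD codes tends to $0$ as $q$ grows.

The main theorem of Gruica, Ravagnani, Sheekey and Zullo~\cite{GRSZ} is an
explicit lower bound for all $n$ and $q$, together with the assertion that the
bound is exact for $n=3$, and for $n$ prime and $q$ large. Their proof lists the
equivalence classes of Albert's generalized twisted fields and computes the
automorphism group of each class. It uses results of Albert~\cite{Alb} and of
Biliotti, Jha and Johnson~\cite{BJJ}. Exactness is deduced from two
classification theorems of Menichetti~\cite{Men77,Men96}.

We give a short proof that uses none of these results. A twisted field is a
trilinear form with two terms. Its determinants are easy to factor, and the
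factors reveal the coordinates in which the form was written. Hence only monomial
changes of coordinates can turn one such form into another, and the count reduces
to multiplying the number of forms by the index of a subgroup. No equivalence
class or automorphism group has to be determined. For $n=3$ the determinant
defines a plane cubic without rational points. This cubic must be singular, and a
singular point supplies coordinates in which the form has at most two terms.

The theorem of~\cite{GRSZ} cannot be proved in full, because \emph{its exactness
assertion is false for every prime $n\ge5$}. Nagy and Zhou~\cite{NZ} found
counterexamples to the classification in~\cite{Men96} for $q\equiv1\pmod3$. We
place their examples in a family that exists for all $n\ge4$ and $q\ge4$, and we
count this family by the same method. Thus each assertion of the theorem is
either proved or disproved below; see Theorem~\ref{thm:main}.

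\subsection*{Outline}
Section~\ref{sec:1} fixes the notation and states the corrected theorem.
Section~\ref{sec:2} translates the problem into one about trilinear forms and
proves our counting principle. Section~\ref{sec:3} establishes the three parts of
the theorem and compares the arguments with earlier work.

\section{Full-Rank MRD Codes and Their Density}\label{sec:1}

In this section we introduce the quantities to be studied, the main result, and
the one external theorem on which it depends.

\begin{notation}
We fix a prime power $q$ and an integer $n\ge2$, and we put $L=\F_{q^n}$. The
trace and the norm from $L$ to $\F_q$ are denoted by $\Tr$ and $N$. A subscript
on an element of $L$ indicates a conjugate:
\[
a_k:=a^{q^k}\qquad\text{for } a\in L,\ k\in\Z/n\Z.
\]
\end{notation}

\begin{definition}
A \textbf{full-rank MRD code} is an $n$-dimensional subspace of
$\F_q^{n\times n}$ that contains no singular matrix other than $0$. We write
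$M_q(n)$ for the number of these codes. Their \textbf{density} $\delta_q(n)$ is
$M_q(n)$ divided by the number of all $n$-dimensional subspaces of
$\F_q^{n\times n}$.
\end{definition}

Let
\[
B_q(n):=\frac{|\GL|^2}{n(q^n-1)^2}
\left(1+\binom{n-1}{2}\frac{(q^n-1)(q-2)}{q-1}\right).
\]
Theorems 3.1 and 3.15 of~\cite{GRSZ} state that $M_q(n)\ge B_q(n)$, with equality
if $n=3$, or if $n$ is prime and $q$ is large with respect to $n$. We prove the
following.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For all $n\ge2$ and all $q$ we have $M_q(n)\ge B_q(n)$.
\item For $n\in\{2,3\}$ and all $q$ we have $M_q(n)=B_q(n)$.
\item For all $n\ge4$ and $q\ge4$ we have
\[
M_q(n)\ \ge\ B_q(n)+\frac{|\GL|^2\,(q-2)(q-3)}{n^3(q-1)^2}\ >\ B_q(n).
\]
\end{enumerate}
\end{theorem}

Apart from basic algebra, we only need the genus one case of the Hasse--Weil
bound. It is used once, in the proof of part (2).

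\begin{theorem}[{see \cite[Theorem 5.2.3]{Sti}}]\label{thm:HW}
A smooth projective plane cubic over $\F_q$ has at least $q+1-2\sqrt q>0$
rational points.
\end{theorem}

\section{MRD Codes and Tensors}\label{sec:2}

In this section we reduce the counting of codes to the counting of trilinear
forms written in suitable coordinates. Viewing a semifield as a trilinear form
goes back to Knuth~\cite{Knu}.

\begin{definition}
A \textbf{tensor} is an $\F_q$-trilinear map $T:L\times L\times L\to\F_q$. It is
\textbf{nonsingular} if $T(x,y,\cdot)\ne0$ for all non-zero $x$ and $y$.
Equivalently, the bilinear form $T(x,\cdot,\cdot)$ is nondegenerate for all
$x\neq0$.
\end{definition}

The first formulation is symmetric in $x,y$ and the second in $y,z$. Therefore
nonsingularity is preserved by every permutation of the arguments.

\begin{lemma}\label{lem:dict}
There are exactly $|\GL|\cdot M_q(n)$ nonsingular tensors.
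\end{lemma}

\begin{proof}
Fix a basis of $L$. A tensor is the same thing as a linear map
$L\to\F_q^{n\times n}$, which sends $x$ to the matrix of $T(x,\cdot,\cdot)$. It
is nonsingular precisely when this map is an isomorphism onto a full-rank MRD
code. There are $|\GL|$ isomorphisms onto each code.
\end{proof}

\begin{notation}
Let $G$ be the group of triples $\gamma=(f,g,h)$ of $\F_q$-linear bijections of
$L$. It acts on the nonsingular tensors by
$T^\gamma(x,y,z)=T(f(x),g(y),h(z))$, and tensors in the same orbit are called
\textbf{equivalent}. Let $H\le G$ consist of the triples in which each of the
three maps has the form $x\mapsto ax_k$. Then
\[
|G|=|\GL|^3,\qquad |H|=n^3(q^n-1)^3.
\]
\end{notation}

The maps $x\mapsto x_k$ are an $L$-basis of the space of $\F_q$-linear maps
$L\to L$. Hence every tensor is a unique $L$-linear combination of the products
$x_iy_jz_k$. Replacing $x_i,y_j,z_k$ by independent variables $X_i,Y_j,Z_k$ gives
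a polynomial, the \textbf{split form} of $T$. For example, $\Tr(axyz)$ has split
form $\sum_k a_kX_kY_kZ_k$. We denote by
\[
D_T\in L[X_0,\dots,X_{n-1}]
\]
the determinant of the split form, regarded as a bilinear form in $Y$ and $Z$.

In the same way, an $\F_q$-linear bijection $f$ of $L$ induces an invertible
linear substitution of the variables, obtained by expressing each $f(x)_k$ in
terms of $x_0,\dots,x_{n-1}$. We write it as $D\mapsto D\circ f$. A change of the
variables $Y$ or $Z$ only rescales the determinant. So for $\gamma=(f,g,h)\in G$
we have
\begin{equation}\label{eq:cov}
D_{T^\gamma}=\lambda\,(D_T\circ f)\qquad\text{for some }\lambda\in L^\times.
\end{equation}
The elements of $H$ merely permute and rescale the variables. The next definition
describes the tensors whose determinants allow one to recover the variables.

\begin{definition}
Let $D\in L[X_0,\dots,X_{n-1}]$ be a non-zero form. If $D$ is a product of linear
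forms, let $\Lambda(D)$ be the set of linear forms that divide $D$. Otherwise,
let $\Lambda(D)$ be the set of linear forms that divide some non-zero element of
the $L$-span of the irreducible factors of $D$.

A tensor $T$ is \textbf{framed} if $D_T\neq0$ and $\Lambda(D_T)$ is the set of
non-zero scalar multiples of $X_0,\dots,X_{n-1}$, and if the same holds after any
permutation of the arguments of $T$.
\end{definition}

The definition of $\Lambda$ does not refer to coordinates, so
$\Lambda(\lambda(D\circ f))=\Lambda(D)\circ f$. In particular, $H$ maps framed
tensors to framed tensors. We can now state the counting principle.

\begin{proposition}\label{prop:count}
Let $\cS$ be an $H$-stable set of nonsingular framed tensors. Then
\[
M_q(n)\ge\frac{|\GL|^2}{n^3(q^n-1)^3}\,|\cS|.
\]
Equality holds if and only if every nonsingular tensor is equivalent to a member
of $\cS$.
\end{proposition}

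\begin{proof}
Suppose that $T$ and $T^\gamma$ both lie in $\cS$, where $\gamma=(f,g,h)$.
By~\eqref{eq:cov}, the form $X_0\circ f$ belongs to $\Lambda(D_{T^\gamma})$ and
so equals $aX_k$ for some $a$ and $k$. This says that $f(x)=ax_k$. The same
argument applies to $g$ and $h$, hence $\gamma\in H$.

It follows that the sets $\cS^\gamma$, one for each coset $H\gamma$, are pairwise
disjoint. Thus exactly $[G:H]\cdot|\cS|$ tensors are equivalent to a member of
$\cS$. Now apply Lemma~\ref{lem:dict}.
\end{proof}

\section{The Density of MRD Codes via Determinants}\label{sec:3}

This section has four subsections. The first three prove the three parts of
Theorem~\ref{thm:main}, in order. The last one relates the proofs and their
consequences to the literature.

\subsection{The Lower Bound}\label{sub:lower}
We apply Proposition~\ref{prop:count} to tensors with one or two terms. These
correspond to the field $L$ and to generalized twisted fields~\cite{Alb}.

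\begin{notation}
Let $\cS_1$ be the set of tensors $\Tr(ax_iy_jz_k)$ with $a\in L^\times$. Let
$\cS_2$ be the set of tensors
\[
\Tr(ax_iy_jz_k-bx_{i'}y_{j'}z_{k'}),
\]
where $a,b\in L^\times$ satisfy $N(a)\ne N(b)$ and the differences $i'-i$,
$j'-j$, $k'-k$ are pairwise distinct modulo $n$.
\end{notation}

Both sets are stable under permutations of the arguments. They are also
$H$-stable, since an element of $H$ shifts the indices of the two terms equally
and multiplies $a$ and $b$ by elements of the same norm.

Conjugating a term does not change its trace, so we may always take $k=k'=0$.
Each member of $\cS_1$ is then $\Tr(ax_iy_jz)$ for a unique triple $(a,i,j)$.
Each member of $\cS_2$ can be written as
\begin{equation}\label{eq:normal}
\Tr\big((ax_iy_j-bx_{i+u}y_{j+v})\,z\big),\qquad
ab\neq0,\quad N(a)\ne N(b),\quad u,\,v,\,u-v\ne0 \text{ in }\Z/n\Z,
\end{equation}
in exactly two ways, one for each ordering of its terms. There are $(n-1)(n-2)$
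pairs $(u,v)$, and each non-zero value of the norm is taken $(q^n-1)/(q-1)$
times. Therefore
\begin{equation}\label{eq:size}
|\cS_1\cup\cS_2|
=n^2(q^n-1)\left(1+\binom{n-1}{2}\frac{(q^n-1)(q-2)}{q-1}\right).
\end{equation}

\begin{lemma}\label{lem:framed}
Every $T\in\cS_1\cup\cS_2$ is nonsingular and framed.
\end{lemma}

\begin{proof}
Nonsingularity is clear for $\cS_1$. For $\cS_2$, an equality
$ax_iy_j=bx_{i+u}y_{j+v}$ with $xy\ne0$ would give $N(a)=N(b)$.

By symmetry, it remains to compute $\Lambda(D_T)$. After renumbering the
variables cyclically we may assume $i=j=0$. If $T\in\cS_1$, then
$D_T=N(a)X_0\cdots X_{n-1}$ and we are done. If $T\in\cS_2$, its split form is
\[
\sum_k Z_k\,(a_kX_kY_k-b_kX_{k+u}Y_{k+v}).
\]
Let $d=\gcd(v,n)$. The matrix of this form has one diagonal block of size
$n/d\ge2$ for each residue class $r\in\Z/d\Z$. Only two permutations contribute
to the determinant of a block, namely the identity and the cycle $k\mapsto k+v$.
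Hence
\begin{equation}\label{eq:det}
D_T=\prod_{r\in\Z/d\Z}F_r,\qquad F_r:=\alpha_rP_r-\beta_rP_{r+u},
\end{equation}
where $P_r$, $\alpha_r$ and $\beta_r$ are the products of the $X_k$, the $a_k$
and the $b_k$, respectively, over all $k\equiv r\pmod d$.

We claim that the $F_r$ are linearly independent. A relation
$\sum_r\lambda(r)F_r=0$ gives $\lambda(r)\alpha_r=\lambda(r-u)\beta_{r-u}$ for
all $r$. If the relation is non-trivial, then $\lambda$ is nowhere zero on some
coset $R$ of $\langle u\rangle$ in $\Z/d\Z$. Multiplying over $R$ we get
$\prod_{r\in R}\alpha_r=\prod_{r\in R}\beta_r$. Taking $q$-th powers replaces $R$
by $R+1$, so this holds for every coset. The product over all cosets gives
$N(a)=N(b)$, a contradiction. Thus the $F_r$ are a basis of the span of the
$P_r$.

If $d$ divides $u$, then $D_T$ is a non-zero multiple of $X_0\cdots X_{n-1}$ and
we are done. Suppose that $d$ does not divide $u$. Any linear combination that
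involves at least two of the $P_r$ is irreducible. Indeed, it has the form
$X_kA+A'$, where $X_kA$ is a multiple of one $P_r$ and $A'\neq0$ involves none of
the variables of this $P_r$. So it has degree one in $X_k$ and coprime
coefficients. Consequently the $F_r$ are the irreducible factors of $D_T$, and
they are not linear. Moreover, the only non-zero elements of their span that have
a linear factor are the multiples of a single $P_r$. Hence $\Lambda(D_T)$
consists of the non-zero multiples of the variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Apply Proposition~\ref{prop:count} to $\cS_1\cup\cS_2$, using
Lemma~\ref{lem:framed} and~\eqref{eq:size}.
\end{proof}

\subsection{Sharpness in Dimensions Two and Three}\label{sub:sharp}
By Proposition~\ref{prop:count}, we must show that for $n\le3$ every nonsingular
tensor is equivalent to a member of $\cS_1\cup\cS_2$.

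In this subsection we use a basis of $L$ to view $T$ as a trilinear form on
$\F_q^n$, and we extend it to $\overline{\F}_q^{\,n}$. For a vector $p$ and
$k\geq0$, let $p_k$ be obtained by raising the coordinates of $p$ to the power
$q^k$. We call $p\in L^n$ \textbf{free} if $p_0,\dots,p_{n-1}$ are linearly
independent. In that case $x\mapsto\sum_kx_kp_k$ is an $\F_q$-isomorphism
$L\to\F_q^n$. Using three such isomorphisms, we see that if $p,r,s$ are free then
$T$ is equivalent to
\begin{equation}\label{eq:coord}
\sum_{i,j,k}T(p_i,r_j,s_k)\,x_iy_jz_k
=\sum_{i,j}\Tr\big(T(p_i,r_j,s)\,x_iy_jz\big).
\end{equation}
The following lemma provides the free vectors that we need.

\begin{lemma}\label{lem:cubic}
Let $F$ be a ternary cubic form over $\F_q$ with no non-trivial zero in $\F_q^3$.
Then the curve $F=0$ has a singular point over $\overline{\F}_q$, and every
singular point is represented by a free vector of $\F_{q^3}^{\,3}$.
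\end{lemma}

\begin{proof}
The curve is singular by Theorem~\ref{thm:HW}. Let $p$ be any singular point,
scaled so that one coordinate is $1$. On a line defined over $\F_q$, the form $F$
restricts to a binary cubic without rational zeros. This cubic is irreducible, so
its roots are simple, and hence the line does not contain $p$. It follows that
$p_0,p_1,p_2$ are independent, as otherwise they would span a point or a line
that is stable under Frobenius.

These three points are all singular. So, in the coordinates $\xi,\eta,\zeta$
that they define, no monomial of $F$ is divisible by the square of a variable.
Thus $F$ is a non-zero multiple of $\xi\eta\zeta$ and has no further singular
points. Since $p_3$ is singular and $p_1,p_2,p_3$ are independent, we conclude
that $p_3=p_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $T$ be nonsingular. The three forms $\det T(x,\cdot,\cdot)$,
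$\det T(\cdot,y,\cdot)$ and $\det T(\cdot,\cdot,z)$ have no non-trivial zero in
$\F_q^n$. If $n=2$, the first one is an irreducible binary quadratic, and we let
$p\in L^2$ be a non-trivial zero of it. If $n=3$, we let $p\in L^3$ be a singular
point of the first one, as in Lemma~\ref{lem:cubic}. In both cases $p$ is free.
The bilinear form $T(p,\cdot,\cdot)$ is degenerate. It is not zero, since
otherwise its conjugates, and hence $T$, would vanish.

\smallskip
\noindent\underline{Case 1}. Suppose that $T(p,\cdot,\cdot)$ has rank one, as it
must if $n=2$. Write $T(p,y,z)=\ell(y)m(z)$, where $\ell$ and $m$ are linear
forms over $L$. For $x\in L$ and $y,z\in\F_q^n$ we have
\[
T\Big(\sum_kx_kp_k,\,y,\,z\Big)=\Tr\big(x\,\ell(y)\,m(z)\big).
\]
By nonsingularity the maps $\ell,m:\F_q^n\to L$ are injective, hence bijective.
So $T$ is equivalent to $\Tr(xyz)\in\cS_1$.

\smallskip
\noindent\underline{Case 2}. Suppose that $n=3$ and that the matrix $A$ of
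$T(p,\cdot,\cdot)$ has rank two. Let $r,s\in L^3$ span its left and right
kernels. Then $\operatorname{adj}(A)$ is a non-zero multiple of $sr^\top$. The
differential of $\det$ at $A$ is
$E\mapsto\operatorname{tr}(\operatorname{adj}(A)E)$. So the differential of
$\det T(x,\cdot,\cdot)$ at $p$ is a non-zero multiple of $T(\cdot,r,s)$. As $p$
is a singular point, we obtain
\begin{equation}\label{eq:triple}
T(p,r,\cdot)=0,\qquad T(p,\cdot,s)=0,\qquad T(\cdot,r,s)=0.
\end{equation}

Now $p$ and $s$ lie in the two kernels of $T(\cdot,r,\cdot)$, so the adjugate of
this matrix is a multiple, possibly zero, of $sp^\top$. The differential of
$\det T(\cdot,y,\cdot)$ at $r$ is therefore a multiple of $T(p,\cdot,s)=0$. Thus
$r$ is a singular point of the second cubic. Likewise $s$ is a singular point of
the third. By Lemma~\ref{lem:cubic}, both are free.

Conjugating~\eqref{eq:triple} shows that $T(p_i,r_j,s_k)=0$ whenever two of the
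indices agree. By~\eqref{eq:coord}, the tensor $T$ is equivalent to
\[
\Tr\big((ax_1y_2-bx_2y_1)\,z\big)
\]
for some $a,b\in L$, not both zero. If $ab=0$, this tensor lies in $\cS_1$. If
$ab\ne0$ and $N(a)=N(b)$, then Hilbert's Theorem 90 gives $y\ne0$ with
$ay_2=by_1$, and taking $x=1$ contradicts nonsingularity. In the remaining case
the tensor lies in $\cS_2$.
\end{proof}

\subsection{A Larger Lower Bound}\label{sub:more}
In this subsection we assume $n\ge4$ and $q\ge4$. We construct further framed
tensors by extending the examples of Nagy and Zhou~\cite{NZ}; see
Remark~\ref{rem:NZ}.

\begin{notation}
Let $\cS_3$ be the set of tensors
\begin{equation}\label{eq:new}
T(x,y,z)=\Tr\left(e\,\det
\begin{pmatrix}
x&ax_1&aa_1x_2\\
y&by_1&bb_1y_2\\
z&cz_1&cc_1z_2
\end{pmatrix}\right),
\end{equation}
where $a,b,c,e\in L^\times$ and the norms $N(a),N(b),N(c)$ are pairwise distinct.
\end{notation}

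This set is stable under permutations of the arguments. Dividing the last two
columns by $a$ and $aa_1$, and changing $b,c,e$ accordingly, we may always assume
$a=1$.

\begin{lemma}\label{lem:new}
Every $T\in\cS_3$ is nonsingular and framed.
\end{lemma}

\begin{proof}
Take $a=1$. In the split form of $T$, replace $Y_k$ by $X_kY_k$ and $Z_k$ by
$X_kZ_k$ for all $k$. In each determinant, extract the factors
$X_k,X_{k+1},X_{k+2}$ from the columns, so that the first row becomes $(1,1,1)$.
Subtract the second column from the third, and then the first from the second.
The result is
\begin{equation}\label{eq:key}
\sum_k e_k\,X_kX_{k+1}X_{k+2}\,(c_kU_kV_{k+1}-b_kU_{k+1}V_k),
\end{equation}
where $U_k=b_kY_{k+1}-Y_k$ and $V_k=c_kZ_{k+1}-Z_k$. This is the split form of
\[
T'(x,y,z):=\Tr\big(ex\,(cyz_1-by_1z)\big)\in\cS_2,
\]
with $X_kX_{k+1}X_{k+2}$, $U_k$, $V_k$ in place of $X_k$, $Y_k$, $Z_k$. In
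particular,
\[
T(x,xy,xz)=T'(xx_1x_2,\ by_1-y,\ cz_1-z)\qquad\text{for all }x,y,z\in L.
\]
The maps $y\mapsto by_1-y$ and $z\mapsto cz_1-z$ are bijective, because
$N(b)\neq1$ and $N(c)\ne1$. Since $T'$ is nonsingular, $T(x,\cdot,\cdot)$ is
nondegenerate for every $x\ne0$.

Put $P=X_0\cdots X_{n-1}$. Taking the determinant of~\eqref{eq:key} as a bilinear
form in $Y$ and $Z$ gives
\[
P^2D_T=\lambda\,D_{T'}(X_0X_1X_2,\ X_1X_2X_3,\ \dots,\ X_{n-1}X_0X_1),
\qquad\lambda\in L^\times.
\]
When written as in~\eqref{eq:normal}, the tensor $T'$ has $(u,v)=(1,2)$. So
by~\eqref{eq:det}, $D_{T'}$ is homogeneous of degree $d=\gcd(2,n)$ in the $P_r$.
The substitution $X_k\mapsto X_kX_{k+1}X_{k+2}$ sends $P_0=P$ to $P^3$ if $d=1$,
and it sends each $P_r$ to $PP_r$ if $d=2$. In both cases it multiplies $D_{T'}$
by $P^2$. Hence $D_T=\lambda D_{T'}$. By Lemma~\ref{lem:framed} and the symmetry
of $\cS_3$, the tensor $T$ is framed.
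\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Since $n\ge4$, no non-trivial translation of $\Z/n\Z$ preserves $\{0,1,2\}$.
Therefore the six terms of the determinant in~\eqref{eq:new} and their conjugates
give $6n$ distinct monomials in the split form. The members of $\cS_1\cup\cS_2$
have at most $2n$ monomials, and $H$ preserves the number of monomials. So the
union $\cS_3'$ of the $H$-orbits of the members of $\cS_3$ is disjoint from
$\cS_1\cup\cS_2$.

For $a=1$, the coefficients of $X_0Y_1Z_2$, $X_1Y_0Z_2$, $X_0Y_2Z_1$ and
$X_1Y_2Z_0$ are
\[
ebcc_1,\qquad -ecc_1,\qquad -ebb_1c,\qquad ebb_1,
\]
and these determine $b$, $c$ and $e$. There are $(q-2)(q-3)$ admissible pairs
$(N(b),N(c))$. Hence
\[
|\cS_3'|\ge|\cS_3|=\frac{(q^n-1)^3(q-2)(q-3)}{(q-1)^2}.
\]
By Lemmas~\ref{lem:framed} and~\ref{lem:new}, we can apply
Proposition~\ref{prop:count} to $\cS_1\cup\cS_2\cup\cS_3'$. This gives the stated
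bound.
\end{proof}

As $q\to+\infty$ we have $|\GL|\sim q^{n^2}$, and the number of $n$-dimensional
subspaces of $\F_q^{n\times n}$ is asymptotic to $q^{n^3-n^2}$.
Theorem~\ref{thm:main} therefore has the following consequence.

\begin{corollary}\label{cor:asy}
As $q\to+\infty$ we have $\delta_q(3)\sim\frac13q^{-3}$, and
\[
\delta_q(n)\in\Omega\big(q^{-n^3+3n^2}\big)\qquad\text{for every fixed }n\ge4.
\]
\end{corollary}

\subsection{Comparison with Earlier Work}\label{sub:comp}
We close by indicating where the ingredients come from and how
Theorem~\ref{thm:main} affects the known estimates.

\begin{remark}
The description of the isotopisms between generalized twisted fields is due to
Albert~\cite{AlbIso} and to Biliotti, Jha and Johnson~\cite{BJJ}, and it is
quoted in~\cite{GRSZ}. Determinant forms were used to study semifields by
Kaplansky~\cite{Kap} and Menichetti~\cite{Men96}. Nagy and Zhou~\cite{NZ} derive
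isotopy invariants from their factors, including for twisted fields.
Subsection~\ref{sub:lower} uses the span of the factors to recover the
coordinates for every $n$, prime or not. Together with
Proposition~\ref{prop:count}, this replaces both the quoted results and the
class-by-class computation of~\cite{GRSZ}.
\end{remark}

\begin{remark}
The case $n=3$ of Subsection~\ref{sub:sharp} reproves the theorem of
Menichetti~\cite{Men77}. His original proof counts the isomorphism classes of
three-dimensional semifields and matches the total with Kaplansky's count of
twisted fields. Passing to the algebraic closure and exploiting a determinant
that splits into linear factors is Kaplansky's method~\cite{Kap}. Estimates for
rational points are used to force such a splitting in~\cite{Men96}. The
equations~\eqref{eq:triple} are the classical condition for the hyperdeterminant
to vanish; see~\cite[Chapter 14]{GKZ}. Here they give the two-term normal form
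directly.
\end{remark}

\begin{remark}\label{rem:NZ}
Let $q\equiv1\pmod3$, let $\gcd(n,6)=1$, and let $\omega\in\F_q$ be a primitive
cube root of unity. Up to a scalar and the choice of a generator of the Galois
group, the presemifields of~\cite{NZ} are the case
$(a,b,c)=(1,\omega,\omega^2)$, $e=1$ of~\eqref{eq:new}. Nagy and Zhou prove
nonsingularity by rescaling the multiplication matrix and factoring it into three
matrices with two entries per row. Identity~\eqref{eq:key} is a reworking of
their factorization, and the disproof of the classification in~\cite{Men96} is
theirs. We add the expression as a $3\times3$ determinant, the free parameters
that remove the congruence conditions, and the resulting count.
\end{remark}

\begin{remark}
For prime $n$, the estimate
$\delta_q(n)\sim\frac{(n-1)(n-2)}{2n}\,q^{-n^3+3n^2-n}$ is stated
in~\cite[Corollary 3.17]{GRSZ}. By Corollary~\ref{cor:asy} it is correct for
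$n=3$, while for every prime $n\ge5$ it is too small by a factor of order at
least $q^n$. We do not determine the true order of $\delta_q(n)$ for any $n\ge4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alb} A.~A. Albert, \emph{Generalized twisted fields}, Pacific J. Math.
\textbf{11} (1961), 1--8.

\bibitem{AlbIso} A.~A. Albert, \emph{Isotopy for generalized twisted fields},
An. Acad. Brasil. Ci\^enc. \textbf{33} (1961), 265--275.

\bibitem{AGL} J.~Antrobus and H.~Gluesing-Luerssen, \emph{Maximal Ferrers diagram
codes: constructions and genericity considerations}, IEEE Trans. Inform. Theory
\textbf{65} (2019), 6204--6223.

\bibitem{BJJ} M.~Biliotti, V.~Jha, and N.~L. Johnson, \emph{The collineation
groups of generalized twisted field planes}, Geom. Dedicata \textbf{76} (1999),
97--126.

\bibitem{GKZ} I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky,
\emph{Discriminants, Resultants, and Multidimensional Determinants},
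Birkh\"auser, 1994.

\bibitem{GL} H.~Gluesing-Luerssen, \emph{On the sparseness of certain linear MRD
codes}, Linear Algebra Appl. \textbf{596} (2020), 145--168.

\bibitem{GR} A.~Gruica and A.~Ravagnani, \emph{Common complements of linear
subspaces and the sparseness of MRD codes}, SIAM J. Appl. Algebra Geom.
\textbf{6} (2022), 79--110.

\bibitem{GRSZ} A.~Gruica, A.~Ravagnani, J.~Sheekey, and F.~Zullo,
\emph{Rank-metric codes, semifields, and the average critical problem}, SIAM J.
Discrete Math. \textbf{37} (2023). Statements and numbering refer to
arXiv:2201.07193 (January 2022).

\bibitem{Kap} I.~Kaplansky, \emph{Three-dimensional division algebras},
J. Algebra \textbf{40} (1976), 384--391; part II, Houston J. Math. \textbf{1}
(1975), 63--79.

\bibitem{Knu} D.~E. Knuth, \emph{Finite semifields and projective planes},
J. Algebra \textbf{2} (1965), 182--217.

\bibitem{Men77} G.~Menichetti, \emph{On a Kaplansky conjecture concerning
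three-dimensional division algebras over a finite field}, J. Algebra \textbf{47}
(1977), 400--410.

\bibitem{Men96} G.~Menichetti, \emph{$n$-dimensional algebras over a field with a
cyclic extension of degree $n$}, Geom. Dedicata \textbf{63} (1996), 69--94.

\bibitem{NZ} G.~P. Nagy and Y.~Zhou, \emph{Semifields in prime dimensions and
counterexamples to Kaplansky's conjecture}, arXiv:2609.32651 (2026).

\bibitem{Sti} H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd
ed., Springer, 2009.

\end{thebibliography}

\end{document}
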